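\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\en{{\mathrm{en}}}
\def\eps{\varepsilon}
\def\Ho{\operatorname{Ho}\nolimits}
\def\HH{\operatorname{HH}\nolimits}
\def\Id{\operatorname{Id}\nolimits}
\def\Tor{\operatorname{Tor}\nolimits}
\def\iso{\xrightarrow{\sim}}
\def\mmodgr{\operatorname{\!-modgr}\nolimits}
\def\mModgr{\operatorname{\!-Modgr}\nolimits}
\def\mexact{\operatorname{\!-exact}\nolimits}
\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\BC{{\mathbf{C}}}
\def\BZ{{\mathbf{Z}}}
\def\bu{{\mathbf{u}}}
\def\bv{{\mathbf{v}}}

\begin{document}
\title{Markov moves for $2$-braid groups from two exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

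\section{Introduction}
Rouquier \cite{Rou2} has studied the Hochschild homology of the $2$-braid
group of a finite Coxeter group $W$. His main theorem asserts that it is a
Markov $2$-trace. This means that it is invariant under cyclic permutation of
factors and, up to shifts, under the two Markov moves. The isomorphisms are
taken in the derived category of graded modules over the algebra $P$ of
polynomial functions on the reflection representation. In type $A$, this
implies that Khovanov's construction \cite{Kh} of the homology of \cite{KhRo1}
is a link invariant. On Grothendieck groups, it gives Lasy's Markov trace
\cite{La}. We give a short proof of the theorem.

One clause of the statement needs a correction. The Markov moves are true as
stated, and we prove them in that form. Cyclic invariance, however, is false
as a $P$-linear statement, already in type $A_2$
(Proposition \ref{pr:counter}). We prove that it holds functorially over
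$P^W$, and that it holds in the derived category of $P$-modules after a twist
by the image of the braid in $W$. The numerical consequences are unchanged.

Our proof of the Markov moves is a chase in two long exact sequences. The
Soergel bimodule $\theta_s$ is an extension of the twisted bimodule $Ps$ by
$P$, and also an extension of $P$ by $Ps$. Tensor with a bimodule coming from
the parabolic subgroup generated by the other simple reflections, and take
Hochschild homology. The composite $P\to\theta_s\to P$ becomes injective and
the composite $\theta_s\to Ps\to\theta_s$ becomes zero. This forces both long
exact sequences to break into short ones, and those are the two moves.

The proof in \cite{Rou2} decomposes a bicomplex by means of a splitting lemma,
treats central $s$ separately, and relies on a calculus of multiple complexes.
The negative move requires a second computation of the same kind. The type $A$
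proofs of \cite[Proposition 4.12]{QiSu} and \cite[Proposition 4.8]{QRSW} also
go through exact sequences of bicomplexes. Hogancamp
\cite[Proposition 3.10]{Ho} obtains the type $A$ moves by computing a partial
trace, a functor between derived categories of bimodules (see also
\cite{GHMN}). We never compute or split the partial trace of $\theta_s$, there
are no cases, and one argument gives both moves.

The ingredients are known. The two extensions go back to Soergel \cite{Soe}.
They occur in \cite{Rou2}, from which we also take the variable $z$ of
\S\ref{se:parabolic} and its relation with $\alpha_s$. The bimodule $Ps$ is
the virtual crossing of \cite{KhRo2,AbRo}, and formula (\ref{eq:hPs}) is a
virtual first Reidemeister move. The twist comes from the dot-sliding
homotopies of \cite{Ra,GoHo}; the role of the permutation is explicit in
\cite[Theorem 4.2]{GHM}. What we have not found in earlier work is the chase
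of \S\ref{se:markov}, which deduces the positive move from the negative one.

Section \ref{se:braid} sets up $2$-braid groups and the two extensions.
Section \ref{se:traces} contains the main theorem, the counterexample and the
consequences for links. The proofs are in Section \ref{se:proofs}. References
to \cite{Rou2} follow the numbering of the arXiv version.

\section{Notations}
We work over $k=\BC$, and unadorned tensor products are over $k$. Let $A$ be a
commutative noetherian graded algebra. Bimodules over $A$ are modules over
$A^\en=A\otimes A$. We write $A\mModgr$ for the category of graded modules and
$A\mmodgr$ for that of finitely generated ones. The grading shift is
$M\langle n\rangle_i=M_{n+i}$. If $f$ is a morphism of algebras, $f^*M$ is the
module on which $a$ acts as $f(a)$ does on $M$.

Bounded homotopy and derived categories are written $\Ho^b$ and $D^b$. Recall
that $D^b(A\mmodgr)\to D^b(A\mModgr)$ is fully faithful. Additive functors are
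applied to complexes term by term, and tensor products of complexes are total
complexes. For a family $M=(M_i)_{i\in\BZ}$ of objects, we put
$(M\{1\})_i=M_{i+1}$.

\section{$2$-braid groups}
\label{se:braid}
\subsection{Braid groups}
Fix a finite Coxeter group $(W,S)$. Its braid group $B_S$ has generators
$\sigma_s$, $s\in S$, and $l:B_S\to\BZ$ is the morphism sending each of them
to $1$. Let $V=\bigoplus_{s\in S}ke_s$ be the geometric representation, with
$s(v)=v+\alpha_s(v)e_s$. We grade $P=P_S=k[V]=k[\alpha_s]_{s\in S}$ by placing
$V^*$ in degree $1$. We have
$$\alpha_s(e_s)=-2\quad\text{and}\quad s(x)=x+x(e_s)\alpha_s
\ \text{ for }x\in V^*.$$
In particular, $s(a)\equiv a\pmod{\alpha_s}$ for $a\in P$, and
$P=P^s\oplus P^s\alpha_s$. For $x\in V^*$, we write $\delta_x$ for the
endomorphism $n\mapsto xn-nx$ of a $P$-bimodule.

\subsection{Lift}
Let $s\in S$ and $\alpha=\alpha_s$. Put $\theta_s=P\otimes_{P^s}P$, and let
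$Ps$ be the left module $P$ with $a\in P$ acting on the right as $s(a)$. The
elements $\xi_\pm=\alpha\otimes1\pm1\otimes\alpha$ of $\theta_s$ commute with
$P^s$ and satisfy $\xi_\pm\alpha=\pm\alpha\xi_\pm$. So we have morphisms of
graded bimodules
\begin{gather}
\label{eq:A}
0\to P\langle-1\rangle\xrightarrow{\ \eta\ }\theta_s
\xrightarrow{\ m'\ }Ps\to0,\\
\label{eq:B}
0\to Ps\langle-1\rangle\xrightarrow{\ \eta'\ }\theta_s
\xrightarrow{\ m\ }P\to0,
\end{gather}
given by $\eta(a)=a\xi_+$, $\eta'(a)=a\xi_-$, $m(a\otimes b)=ab$ and
$m'(a\otimes b)=as(b)$. For either sign, $\{1\otimes1,\xi_\pm\}$ is a basis of
the left $P$-module $\theta_s$. Hence both sequences are exact, and split as
sequences of left $P$-modules. Evaluating at $1$ or at $1\otimes1$, we find
\begin{equation}
\label{eq:composites}
m\eta=2\alpha,\qquad \eta m=\alpha\otimes1+1\otimes\alpha,\qquad
\eta'm'=\delta_\alpha.
\end{equation}

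Consider the two-term complexes
$$F_s=\bigl(\theta_s\langle1\rangle\xrightarrow{m}P\langle1\rangle\bigr)
\quad\text{and}\quad
F_s^{-1}=\bigl(P\langle-1\rangle\xrightarrow{\eta}\theta_s\bigr),$$
with $\theta_s$ in cohomological degree $0$ in both. By \cite[\S9]{Rou1}, up to
canonical isomorphism in $\Ho^b(P^\en\mmodgr)$, the complex
$$F_b=F_{s_1}^{\eps_1}\otimes_P\cdots\otimes_PF_{s_r}^{\eps_r}$$
depends only on the braid
$b=\sigma_{s_1}^{\eps_1}\cdots\sigma_{s_r}^{\eps_r}$. These complexes form a
full monoidal subcategory $\CB_S$, the $2$-braid group. We write its product
with a dot.

\subsection{Parabolic subgroups}
\label{se:parabolic}
Let $s\in S$ and $I=S\setminus s$. The algebra $P_I$ attached to the parabolic
subgroup $W_I$ is identified with the subalgebra $k[\alpha_t]_{t\in I}$ of
$P$. Let $\rho_I:P\to P_I$ be the morphism of $P_I$-algebras that kills
$\alpha_s$.

Define $z\in V^*$ by $z(e_t)=0$ for $t\in I$ and $z(e_s)=-2$. It spans the
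line of $W_I$-invariants of $V^*$. The $\alpha_t$ with $t\in I$ restrict to a
basis of the dual of $\bigoplus_{t\in I}ke_t$, so $z$ is not in their span.
Thus
\begin{equation}
\label{eq:z}
P=P_I[z]=P_I[\alpha_s],\qquad z-s(z)=2\alpha_s,\qquad z-\alpha_s\in P^s,
\end{equation}
where the first two equalities present $P$ as a polynomial ring in one
variable over $P_I$. Given a $P_I$-bimodule $M$, let $\gamma_I(M)$ be the
$P$-bimodule $M\otimes k[z]$, with the same action of $z$ on both sides. This
defines a monoidal functor $\gamma_I:\CB_I\to\CB_S$.

\section{Hochschild homology and traces}
\label{se:traces}
\subsection{Markov $2$-traces}
Suppose we are given categories $\CC_S$, depending functorially on $(W,S)$
with respect to inclusions of standard parabolic subgroups. Write
$\iota:\CC_I\to\CC_S$ for the functor attached to $I\subset S$.

\begin{defi}[{\cite[Definition 4.2]{Rou2}}]
A family of functors $M_S:\CB_S\to\CC_S$ is a Markov $2$-trace if there are
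isomorphisms of functors
\begin{itemize}
\item $M_S(?_1\cdot ?_2)\simeq M_S(?_2\cdot ?_1)$;
\item $M_S(\gamma_I(?)\cdot F_s^{\pm1})\simeq T_{S,s,\pm}\,\iota\,M_I(?)$ for
$s\in S$ and $I=S\setminus s$, where the $T_{S,s,\pm}$ are endofunctors of
$\CC_S$.
\end{itemize}
\end{defi}

\subsection{Hochschild homology}
\subsubsection{Main Theorem}
Let $\HH_i=\HH_i^S=\Tor_i^{P^\en}(P,-)$, a functor from $P^\en\mmodgr$ to
$P\mmodgr$. Applying it term by term, we get
$$\HH_*^S:\Ho^b(P^\en\mmodgr)\to D^b(P\mmodgr)^\BZ.$$
The component of index $i$ of $\HH_*^S$ is $\HH_{-i}^S$. This is the functor
called $K^i_S$ in \cite[\S5.2]{Rou2}.

\begin{thm}
\label{th:main}
Let $(W,S)$ be a finite Coxeter group.
\begin{itemize}
\item[(i)] There is an isomorphism
$c:\HH_*^S(?_1\cdot ?_2)\iso\HH_*^S(?_2\cdot ?_1)$ of functors
$\CB_S\times\CB_S\to D^b(P^W\mmodgr)^\BZ$.
\item[(ii)] Let $s\in S$ and $I=S\setminus s$. There are isomorphisms of
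functors $\CB_I\to D^b(P\mmodgr)^\BZ$
\begin{align*}
\HH_*^S(\gamma_I(?)\cdot F_s)&\simeq\rho_I^*\HH_*^I(?)[-1]\{1\},\\
\HH_*^S(\gamma_I(?)\cdot F_s^{-1})&\simeq\rho_I^*\HH_*^I(?).
\end{align*}
\item[(iii)] Let $b\in B_S$, with image $w\in W$. There is an isomorphism
$$w^*\HH_*^S(F_b\cdot ?)\iso\HH_*^S(?\cdot F_b)$$
of functors $\CB_S\to D^b(P\mmodgr)^\BZ$, which agrees with $c$ on cohomology.
\end{itemize}
In particular, the $\HH_*^S$ form a Markov $2$-trace with values in
$D^b(k\mModgr)^\BZ$, for $T_{S,s,+}=[-1]\{1\}$ and $T_{S,s,-}=\Id$.
\end{thm}

The three parts follow from Proposition \ref{pr:trace},
Theorem \ref{th:markov} and Proposition \ref{pr:twist}, respectively.

In \cite[Theorem 4.5]{Rou2}, the $2$-trace is asserted to take values in
$D^b(P\mmodgr)^\BZ$, with $\iota=\rho_I^*$. That assertion consists of (ii),
together with (i) for $P$ in place of $P^W$. The next proposition shows that
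the latter fails, and that the twist in (iii) is necessary.

\begin{prop}
\label{pr:counter}
In type $A_2$, there are braids $b$ and $b'$ such that the $P$-modules
$H^0\HH_0(F_b\cdot F_{b'})$ and $H^0\HH_0(F_{b'}\cdot F_b)$ are not
isomorphic.
\end{prop}

\begin{proof}
Let $S=\{s,t\}$, $b=\sigma_s\sigma_t$ and $b'=\sigma_s^{-1}b^{-1}$. Then
$b'b=\sigma_s^{-1}$ and, by the braid relation, $bb'=\sigma_t^{-1}$. The map
$m$ identifies $\HH_0(\theta_s)$ with $P$, so $\HH_0(F_s^{-1})$ is the complex
$P\langle-1\rangle\xrightarrow{2\alpha_s}P$, and similarly for $t$. The two
modules are therefore $P/\alpha_tP$ and $P/\alpha_sP$. Their annihilators
differ.
\end{proof}

\subsubsection{Markov traces}
Taking Euler characteristics, we recover the result of \cite{La}.

\begin{cor}[Lasy]
The series
$$\tau_S(b)=\sum_{d,i,j}(-1)^j\dim H^j(\HH_i^S(F_b))_d\,q^{-d}t^i
\in\BZ[t]((q^{-1}))$$
define traces on the Hecke algebras
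$\BZ[q^{\pm1}]B_S/((\sigma_s-1)(\sigma_s+q))_{s\in S}$. For $I=S\setminus s$
and $b\in B_I$, we have $\tau_S(b\sigma_s)=-t\tau_I(b)$ and
$\tau_S(b\sigma_s^{-1})=\tau_I(b)$.
\end{cor}

\begin{proof}
The series depends $\BZ[q^{\pm1}]$-linearly on the class of $F_b$ in the split
Grothendieck ring of bimodules, where $q$ acts by $\langle1\rangle$. In that
ring, $[F_s]=q[\theta_s]-q$ and $[\theta_s]^2=(1+q^{-1})[\theta_s]$, whence
$([F_s]-1)([F_s]+q)=0$. Now apply Theorem \ref{th:main}(i) and (ii).
\end{proof}

\subsection{Khovanov-Rozansky homology of links}
Let $B_{n+1}$ be the braid group of type $A_n$, with polynomial algebra
$k[\alpha_1,\ldots,\alpha_n]$. For $N\ge n$, we view modules over this algebra
as modules over $k[\alpha_1,\ldots,\alpha_N]$, the new variables acting by
zero. The following is the corrected form of \cite[Theorem 4.9]{Rou2}.

\begin{cor}
Let $b\in B_{n+1}$ and $b'\in B_{n'+1}$ have isotopic closures. Then
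$e=(n'+l(b')-n-l(b))/2$ is an integer. For $N$ large, there is a graded
automorphism $g$ of $k[\alpha_1,\ldots,\alpha_N]$ such that, for all $i$,
$$\HH_{i+e}(F_{b'})[e]\simeq g^*\HH_i(F_b)\quad\text{in }
D^b(k[\alpha_1,\ldots,\alpha_N]\mmodgr).$$
In particular (Khovanov \cite{Kh}), the series
$$(t_2t_3)^{-(n+l(b))/2}\sum_{d,i,j}\dim H^j(\HH_i(F_b))_d\,t_1^dt_2^it_3^j$$
depends only on the oriented link obtained by closing $b$.
\end{cor}

\begin{proof}
By Markov's theorem, $b$ and $b'$ are related by conjugations, moves
$b\mapsto b\sigma_{n+1}^{\pm1}$ and their inverses. For those moves, use
Theorem \ref{th:main}(ii), with $g=1$. For a conjugation, use (iii), with $g$
equal to $w$ on $k[\alpha_1,\ldots,\alpha_n]$ and fixing the other variables.
\end{proof}

\section{Proofs}
\label{se:proofs}
\subsection{Koszul complexes}
Let $\bu$ be a finite family of commuting endomorphisms of degree $1$ of a
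graded vector space $X$. We write $H_i(\bu;X)$ for the homology of the Koszul
complex, whose $i$-th term is a sum of copies of $X\langle-i\rangle$. We need
two standard facts (cf.\ \cite[\S4.5]{We}).

First, let $x$ run over any basis of $V^*$. The Koszul complex $K$ of the
elements $x\otimes1-1\otimes x$ of $P^\en$ is a free resolution of $P$. So, for
a bimodule $X$,
\begin{equation}
\label{eq:HH}
\HH_i(X)=H_i((\delta_x)_x;X).
\end{equation}
Each $\delta_x$ acts by zero on $\HH_i(X)$, and the $P$-module structure of
$\HH_i(X)$ is induced by either of the two actions on $X$.

Second, let $\bv$ be another such family, commuting with $\bu$. If
$H_j(\bu;X)=0$ for $j>0$, there are natural isomorphisms
\begin{equation}
\label{eq:reduce}
H_i(\bu,\bv;X)\iso H_i(\bv;X/\bu X).
\end{equation}
Indeed, the Koszul complex of $(\bu,\bv)$ is the total complex of a finite
double complex whose rows resolve the terms of the Koszul complex of $\bv$ on
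$X/\bu X$.

\subsection{Trace property}
Let $P\mexact\subset P^\en\mmodgr$ consist of the bimodules that are projective
on each side. It contains the terms of the complexes $F_b$.

\begin{prop}
\label{pr:trace}
For bounded complexes $N$ and $N'$ over $P\mexact$, there is an isomorphism
of complexes of graded vector spaces
$$c:\HH_i(N\otimes_PN')\iso\HH_i(N'\otimes_PN),$$
natural in $N$ and $N'$. It commutes with the endomorphisms induced by the
left action of $P$ on $N$, and with those induced by the right action of $P$
on $N$.
\end{prop}

\begin{proof}
Suppose first that $N$ and $N'$ are bimodules. For $x$ in a basis of $V^*$,
consider the endomorphisms of $X=N\otimes N'$ given by
$$u_x(n\otimes n')=n\otimes xn'-nx\otimes n',\qquad
v_x(n\otimes n')=xn\otimes n'-n\otimes n'x.$$
The Koszul complex of $\bu$ is $N\otimes_PK\otimes_PN'$. Its homology is
$\Tor_j^P(N,N')$, which vanishes for $j>0$. On $X/\bu X=N\otimes_PN'$, the map
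$v_x$ induces $\delta_x$. The same holds with $\bu$, $N$ exchanged with $\bv$,
$N'$. So (\ref{eq:HH}) and (\ref{eq:reduce}) give natural isomorphisms
$$\HH_i(N\otimes_PN')\xleftarrow{\sim}H_i(\bu,\bv;X)\iso\HH_i(N'\otimes_PN).$$
For complexes, apply this to each pair of terms $N^p$, $N'^q$, with the sign
$(-1)^{pq}$. The last assertion follows from naturality, because left and
right multiplications by elements of $P$ are endomorphisms of bimodules.
\end{proof}

The $P$-module structure of $\HH_i(N\otimes_PN')$ comes from the left action
on $N$, whereas that of $\HH_i(N'\otimes_PN)$ comes from the right action on
$N$. This difference is what is overlooked in the first assertion of
\cite[Theorem 5.1]{Rou2}. The two actions of $P^W$ on $F_b$ coincide, and
Theorem \ref{th:main}(i) follows.

\subsection{Markov moves}
\label{se:markov}
The next theorem contains the other three assertions of
\cite[Theorem 5.1]{Rou2}, with no projectivity assumption on $M$.

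\begin{thm}
\label{th:markov}
Let $s\in S$ and $I=S\setminus s$. There are isomorphisms, natural in
$M\in\Ho^b(P_I^\en\mmodgr)$,
\begin{itemize}
\item $\HH_i^S(\gamma_I(M)\otimes_PF_s)\simeq\rho_I^*\HH_{i-1}^I(M)[-1]$ in
$D^b(P\mmodgr)$;
\item $\HH_i^S(\gamma_I(M)\otimes_PF_s^{-1})\simeq\rho_I^*\HH_i^I(M)$ in
$D^b(P\mmodgr)$;
\item $\HH_i^S(\gamma_I(M))\simeq P\otimes_{P_I}
\bigl(\HH_i^I(M)\oplus\HH_{i-1}^I(M)\langle-1\rangle\bigr)$ in
$\Ho^b(P\mmodgr)$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\alpha=\alpha_s$, and suppose first that $M$ is a bimodule. For a graded
$P$-bimodule $X$, let
$$h_i(X)=\HH_i^S(\gamma_I(M)\otimes_PX).$$
We have $\gamma_I(M)\otimes_PX=M\otimes_{P_I}X$, and $\delta_z$ acts on this
bimodule as $1\otimes\delta_z$. We compute $h_i$ by (\ref{eq:HH}), using the
basis of $V^*$ formed by $z$ and the $\alpha_t$, $t\in I$.

For $X=P$, the bimodule is $M\otimes k[z]$ and $\delta_z=0$. Hence
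\begin{equation}
\label{eq:hP}
h_i(P)\simeq P\otimes_{P_I}
\bigl(\HH_i^I(M)\oplus\HH_{i-1}^I(M)\langle-1\rangle\bigr).
\end{equation}
As $P=P_I[\alpha]$, multiplication by $\alpha$ is injective on $h_i(P)$.

For $X=Ps$, we have $\delta_z=1\otimes2\alpha$ by (\ref{eq:z}). This map is
injective on $M\otimes_{P_I}Ps=\bigoplus_{n\ge0}M\otimes\alpha^n$, with
cokernel $M$. The right action of $P$ on the cokernel is through $\rho_I$,
since $s(a)\equiv a\pmod\alpha$. So (\ref{eq:reduce}) gives
\begin{equation}
\label{eq:hPs}
h_i(Ps)\simeq\rho_I^*\HH_i^I(M).
\end{equation}

The sequences (\ref{eq:A}) and (\ref{eq:B}) split on the left, so each gives a
long exact sequence for $h_*$. By (\ref{eq:composites}), the composite
$h_i(m)h_i(\eta)$ is multiplication by $2\alpha$ on $h_i(P)$. Thus $h_i(\eta)$
is injective for all $i$, and the long exact sequence of (\ref{eq:A}) breaks
into
\begin{equation}
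\label{eq:minus}
0\to h_i(P)\langle-1\rangle\xrightarrow{h_i(\eta)}h_i(\theta_s)
\xrightarrow{h_i(m')}h_i(Ps)\to0.
\end{equation}
Next, $\eta'm'=\delta_\alpha=\delta_z$ on $\theta_s$, because
$z-\alpha\in P^s$. Since $\delta_z$ acts by zero on Hochschild homology, we
have $h_i(\eta')h_i(m')=0$. But $h_i(m')$ is onto by (\ref{eq:minus}). Thus
$h_i(\eta')=0$ for all $i$, and the long exact sequence of (\ref{eq:B}) breaks
into
\begin{equation}
\label{eq:plus}
0\to h_i(\theta_s)\xrightarrow{h_i(m)}h_i(P)\to
h_{i-1}(Ps)\langle-1\rangle\to0.
\end{equation}

All these maps are $P$-linear and natural in $M$. So, when $M$ is a complex,
(\ref{eq:hP}) and (\ref{eq:hPs}) are isomorphisms of complexes, and
(\ref{eq:minus}) and (\ref{eq:plus}) are exact sequences of complexes. The
third assertion is (\ref{eq:hP}). By additivity of $\HH_i$, we can identify
$\HH_i^S(\gamma_I(M)\otimes_PF_s^{-1})$ with the cone of $h_i(\eta)$, and
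$\HH_i^S(\gamma_I(M)\otimes_PF_s)$ with the cone of $h_i(m)$ shifted by
$\langle1\rangle[-1]$. The cone of an injective map of complexes maps
quasi-isomorphically onto the cokernel. Here the cokernels are $h_i(Ps)$ and
$h_{i-1}(Ps)\langle-1\rangle$, and (\ref{eq:hPs}) gives the first two
assertions.
\end{proof}

\subsection{The twist}
It remains to compare the two actions of $P$ in Proposition \ref{pr:trace} when
$N=F_b$.

\begin{prop}
\label{pr:twist}
Let $b\in B_S$, with image $w\in W$. There is an isomorphism
$w^*\HH_i(F_b\otimes_PN')\iso\HH_i(N'\otimes_PF_b)$ in $D^b(P\mmodgr)$, natural
in $N'\in\Ho^b(P\mexact)$, which agrees with $c$ on cohomology.
\end{prop}

\begin{proof}
Write $F_b=F_{s_1}^{\eps_1}\otimes_P\cdots\otimes_PF_{s_r}^{\eps_r}$ and
$T=\HH_i(F_b\otimes_PN')$. For $1\le j\le r$, let $T_j$ be the complex $T$ with
$P$ acting through its right action on the $j$-th factor. Let $T_0$ be $T$ with
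its usual action. By Proposition \ref{pr:trace}, the map
$c:T_r\to\HH_i(N'\otimes_PF_b)$ is a $P$-linear isomorphism. As
$w^*=s_r^*\cdots s_1^*$, it is enough to find natural isomorphisms
$s_j^*T_{j-1}\simeq T_j$ in $D^b(P\mModgr)$ that induce the identity on
cohomology.

Put $s=s_j$ and $\alpha=\alpha_s$. We have $P=R[\alpha]$, where $R$ is
generated by $(V^*)^s$. The actions of $R$ on $T_{j-1}$ and $T_j$ coincide. Let
$x$ and $y$ be the actions of $\alpha$ on $T_{j-1}$ and $T_j$. By
(\ref{eq:composites}), the endomorphism $\alpha\otimes1+1\otimes\alpha$ is
null-homotopic on $F_s$ and on $F_s^{-1}$, the homotopies being $\eta$ and $m$.
So $x+y$ is null-homotopic on $T$, by an $R$-linear homotopy that is natural in
$N'$.

For $u\in\{-x,y\}$, let $T_u$ be the complex of $R$-modules $T$ with $\alpha$
acting as $u$. Thus $T_{-x}=s^*T_{j-1}$ and $T_y=T_j$. There is an exact
sequence of complexes of $P$-modules
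$$0\to P\otimes_RT\langle-1\rangle
\xrightarrow{\ f_u=\alpha\otimes1-1\otimes u\ }P\otimes_RT\to T_u\to0,$$
so the cone of $f_u$ maps quasi-isomorphically to $T_u$. The maps $f_{-x}$ and
$f_y$ differ by $1\otimes(x+y)$. The homotopy therefore gives a $P$-linear
isomorphism between their cones, which is the identity on the subcomplex
$P\otimes_RT$. We obtain a natural isomorphism $T_{-x}\simeq T_y$ in the
derived category. It induces the identity on cohomology, since both
quasi-isomorphisms restrict to the identity on $1\otimes T$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{th:markov}, the finiteness of $W$ enters only
through the equalities $P=P_I[z]=P_I[\alpha_s]$. The theorem and its proof
therefore remain valid for any Coxeter system of finite rank whose bilinear
form is non-degenerate on $V$ and on $\bigoplus_{t\in I}ke_t$.
\end{rem}

\begin{thebibliography}{GHMN}
\bibitem[AbRo]{AbRo} M.~Abel and L.~Rozansky,
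{\em Virtual crossings and a filtration of the triply graded homology of a
link diagram}, arXiv:1410.5892.

\bibitem[GoHo]{GoHo} E.~Gorsky and M.~Hogancamp,
{\em Hilbert schemes and $y$-ification of Khovanov-Rozansky homology},
Geom. Topol. {\bf 26} (2022).

\bibitem[GHM]{GHM} E.~Gorsky, M.~Hogancamp and A.~Mellit,
{\em Tautological classes and symmetry in Khovanov-Rozansky homology},
arXiv:2103.01212.

\bibitem[GHMN]{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane,
{\em Serre duality for Khovanov-Rozansky homology}, arXiv:1902.08281.

\bibitem[Ho]{Ho} M.~Hogancamp,
{\em Categorified Young symmetrizers and stable homology of torus links},
Geom. Topol. {\bf 22} (2018), arXiv:1505.08148.

\bibitem[Kh]{Kh} M.~Khovanov,
{\em Triply-graded link homology and Hochschild homology of Soergel
bimodules}, Internat. J. Math. {\bf 18} (2007).

\bibitem[KhRo1]{KhRo1} M.~Khovanov and L.~Rozansky,
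{\em Matrix factorizations and link homology II},
Geom. Topol. {\bf 12} (2008).

\bibitem[KhRo2]{KhRo2} M.~Khovanov and L.~Rozansky,
{\em Virtual crossings, convolutions and a categorification of the $SO(2N)$
Kauffman polynomial}, J. G\"okova Geom. Topol. {\bf 1} (2007).

\bibitem[La]{La} T.~Lasy,
{\em Markov property and Khovanov-Rozansky homology: Coxeter case},
arXiv:1202.5547.

\bibitem[QRSW]{QRSW} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner,
{\em A categorification of the colored Jones polynomial at a root of unity},
arXiv:2111.13195.

\bibitem[QiSu]{QiSu} Y.~Qi and J.~Sussan,
{\em On some $p$-differential graded link homologies}, arXiv:2009.06498.

\bibitem[Ra]{Ra} J.~Rasmussen,
{\em Some differentials on Khovanov-Rozansky homology},
Geom. Topol. {\bf 19} (2015).

\bibitem[Rou1]{Rou1} R.~Rouquier,
{\em Categorification of $\mathfrak{sl}_2$ and braid groups}, in
``Trends in representation theory of algebras and related topics'',
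Contemp. Math. {\bf 406}, Amer. Math. Soc., 2006.

\bibitem[Rou2]{Rou2} R.~Rouquier,
{\em Khovanov-Rozansky homology and $2$-braid groups}, arXiv:1203.5065.

\bibitem[Soe]{Soe} W.~Soergel,
{\em Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber
Polynomringen}, J. Inst. Math. Jussieu {\bf 6} (2007).

\bibitem[We]{We} C.~Weibel,
{\em An introduction to homological algebra}, Cambridge Univ. Press, 1994.
\end{thebibliography}
\end{document}
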